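\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{On the exact threshold for dark solitons in the cubic-quintic nonlinear Schr\"odinger equation with a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every continuous periodic potential and either sign of the cubic term, the frequencies of stationary dark solitons are shown to form an open half-line, whose end point is given by a minimax formula. For competing nonlinearities, every nonconstant potential of moderate depth moves this point strictly below the Maxwell frequency. The proofs use lower and upper solutions and the complex continuation of a separatrix.
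\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper deals with standing waves of the equation
\begin{equation}\label{nls}
i\psi_t+\psi_{xx}+V(x)\psi-g|\psi|^2\psi-|\psi|^4\psi=0,
\end{equation}
where $g\in\R$ and $V$ is real, continuous and $L$-periodic. No symmetry of $V$ is assumed. The substitution $\psi=e^{-i\omega t}\phi(x)$ with real $\phi$ gives
\begin{equation}\label{eq}
\phi''=f(x,\phi),\qquad f(x,u)=-(\omega+V(x))u+gu^3+u^5 .
\end{equation}
A solution of (\ref{eq}) is a {\em dark soliton} if
\[
\phi(x)\mp\Phi(x)\to0\quad\mbox{as }x\to\pm\infty
\]
for some positive $L$-periodic solution $\Phi$, its {\em background}. Thus the density is the same at both ends, as it is for the solitons constructed in \cite{TK,S}.

Equation (\ref{nls}) is a model of a Bose--Einstein condensate with two- and three-body interactions in an optical lattice. Torres and Konotop \cite{TK} obtained a dark soliton when $V$ is even, $\omega>-V_{\min}$, and $\omega$ satisfies a further inequality. Their method was applied to modulated nonlinearities in \cite{BT,BC}. Sourdis \cite{S} removed the evenness and the further inequality by minimization. His result covers $\omega>-V_{\min}$, since the additional condition he states for $g<0$ then holds automatically. All these conditions are only sufficient.

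Our purpose is to find the whole set of frequencies. Let $\av{\cdot}$ be the mean over a period, and put
\[
\omega_0=\inf_u\frac{\av{u'^2-Vu^2}}{\av{u^2}},\qquad
\omega_M=\inf_u\frac{\av{u'^2-Vu^2+\frac g2u^4+\frac13u^6}}{\av{u^2}},
\]
over nonzero $L$-periodic $H^1$ functions. So $\omega_0$ is the bottom of the spectrum of $-\partial_x^2-V$, and $\omega_M$ is the Maxwell frequency, above which zero is no longer a periodic state of least action. Small multiples of the ground state show that $\omega_M=\omega_0$ if $g\ge0$ and $\omega_M<\omega_0$ if $g<0$. By analogy with Barta's formula \cite{Bar}, put
\begin{equation}\label{wd}
\omega_d=\inf_{a<b}\ \inf_u\ \sup_{a<x<b}\Big(-\frac{u''}{u}-V+gu^2+u^4\Big),
\end{equation}
where $u\in C^2[a,b]$ is positive in $(a,b)$ and vanishes at $a$ and $b$.

Theorem \ref{t1} states that {\em a dark soliton exists if and only if $\omega>\omega_d$}, and that this happens exactly when (\ref{eq}) has a nontrivial solution with two zeros. For $g\geq0$ it gives $\omega_d=\omega_0$. For $g<0$ it gives $\omega_d\le\omega_M\le-\av V-3g^2/16$, with equalities if $V$ is constant. Theorem \ref{t2} states that $\omega_d<\omega_M$ whenever $g<0$ and $0<V_{\max}-V_{\min}\le g^2/16$, whatever the shape and the period of $V$. Between $\omega_d$ and $\omega_M$ there are infinitely many dark solitons with one zero. They cannot be global minimizers, because their background has a larger action than the zero solution.

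The arguments of Section 2 and the alternative in Lemma \ref{fol} are adapted from Aubry--Mather and Moser--Bangert theory \cite{Ban,RS}. These classical tools suffice for existence when $\omega>\omega_M$. The new points are the range $\omega\le\omega_M$, the necessity of the condition including its end point, and the strict inequality. Pinning of fronts near a Maxwell point is a familiar mechanism \cite{P}. The general constructions based on it assume a gap condition \cite{RS} or nondegenerate fronts \cite{BR}, and we assume neither. To exclude a continuum of fronts we continue the separatrix to complex parameters, an idea that goes back to Ushiki's theorem on entire maps \cite{U}. Here complex solutions blow up, and the proof measures the mass needed for a blow-up.

\section{Existence of periodic minimizers and of their connections}

A {\em lower solution} is a locally Lipschitz function with $\alpha''\ge f(x,\alpha)$ in the sense of distributions. Convex corners are allowed, and the maximum of two lower solutions is a lower solution. {\em Upper solutions} satisfy the opposite inequality. Between ordered $L$-periodic lower and upper solutions there is a least $L$-periodic solution \cite{CH}. We fix $M>0$ with $f(x,u)>0$ for $u\geq M$. Then $M$ is an upper solution and a strict bound for all periodic solutions.

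``Periodic'' means $L$-periodic, and translations are by multiples of $L$. We call $u$ {\em $L$-increasing} if $u(x+L)\ge u(x)$ wherever both sides are defined. Uniformly bounded families of solutions are relatively compact in $C^1_{loc}$. Hence a bounded $L$-increasing solution tends to a periodic solution at each infinite end. Zeros of nontrivial solutions are simple. The action
\[
A_I(u)=\int_I\Big(u'^2-(\omega+V)u^2+\frac g2u^4+\frac13u^6\Big)dx
\]
satisfies
\begin{equation}\label{lat}
A_I(\min(u,v))+A_I(\max(u,v))=A_I(u)+A_I(v).
\end{equation}

\begin{lemma}\label{bar}
Let $\alpha\le\beta$ be lower and upper solutions on $I=[l,r]$. For given end values between them, $A_I$ attains its minimum on $\{\alpha\le u\le\beta\}$. Every minimizer, even a local one in the uniform norm, solves (\ref{eq}). If $r-l>L$, the functions $\alpha,\beta$ are $L$-increasing, and the end values are $\alpha(l)$ and $\beta(r)$, then every global minimizer is $L$-increasing.
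\end{lemma}

With these last end values we speak of a {\em minimizer from $\alpha$ to $\beta$}.

{\it Proof}: The direct method gives existence. Let $\tilde A$ be the action obtained by freezing $f(x,\cdot)$ at its end values outside $[\alpha(x),\beta(x)]$. For $w=(u-\beta)^+$,
\[
\tilde A(u)-\tilde A(u-w)=\int w'^2+2\int(\beta'w'+f(x,\beta)w)\ge0,
\]
and similarly for $\alpha$. So a constrained local minimizer is a free local minimizer of $\tilde A$, hence a solution.

For the last claim, replace $u$ by $\min(u,u(\cdot+L))$ on $[l,r-L]$ to get $v_1$, and by $\max(u,u(\cdot-L))$ on $[l+L,r]$ to get $v_2$. Both are admissible, and $A_I(v_1)+A_I(v_2)=2A_I(u)$ by (\ref{lat}). Thus $v_1$ is a minimizer, hence a solution. It equals $u$ on $[r-L,r]$, so $v_1=u$. \qed

Let $e$ be the minimum of $A_{[0,L]}/L$ over periodic functions. Then $e=0$ for $\omega\le\omega_M$ and $e<0$ for $\omega>\omega_M$.

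\begin{lemma}\label{per}
(a) Periodic minimizers are strictly ordered.

(b) $A_I(u)\ge e|I|-C$ whenever $|u|\le M$, with $C$ independent of $I$ and $u$.

(c) If $\omega>\omega_M$, or if $g<0$ and $\omega=\omega_M$, there is a least positive periodic minimizer.
\end{lemma}

{\it Proof}: By (\ref{lat}), the minimum of two $nL$-periodic minimizers is a minimizer, hence of class $C^2$. So two minimizers that meet are tangent, and coincide. This proves (a). An $nL$-periodic minimizer $u$ meets $u(\cdot+L)$, since they have the same mean, so it is $L$-periodic. To get (b), extend $u$ linearly to zero on both sides, at bounded cost, to an interval whose length is a multiple of $L$.

A nonzero minimizer $u$ cannot meet $-u$, so it has one sign. The minimizers form a compact set, which does not contain $0$ if $\omega>\omega_M$. This proves the first case of (c). If $g<0$, a nonzero periodic function of nonpositive action has $\max u^2\ge2(\omega_0-\omega)/|g|$. Letting $\omega\downarrow\omega_M<\omega_0$, we find that the positive minimizers at $\omega_M$ form a nonempty compact set. \qed

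A sequence with $|u_n|\le M$ has {\em bounded excess} if $A_{I_n}(u_n)-e|I_n|$ is bounded above. By (b), such a bound passes to subintervals, and then to locally uniform limits of translates. Therefore, if such a limit is a solution that tends to a periodic solution at one end, that periodic solution is a minimizer.

\begin{lemma}\label{slope}
Let $p$ be a periodic minimizer and $\beta$ a periodic upper solution with $p<\beta\le M$. Let $u_n$ be a minimizer from $p$ to $\beta$ on $I_n=[l-nL,r+nL]$, $n$ large. Then $(u_n)$ has bounded excess, and $\sigma_n=(u_n-p)'(l-nL)\to0$.
\end{lemma}

{\it Proof}: The numbers $c_n=A_{I_n}(u_n)-e|I_n|$ are bounded below, and $\sigma_n\ge0$. Extend $u_n$ by $p$ over two periods on the left. Add a tent function of height $\varepsilon$ and fixed small width, centred at the junction, and translate by $L$. As $u_n'$ is uniformly bounded, the result is admissible on $I_{n+1}$ for $0\le\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ independent of $n$. Integration by parts gives
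\[
c_{n+1}\le c_n-2\varepsilon\sigma_n+C\varepsilon^2 .
\]
Taking $\varepsilon=0$ shows that $c_n$ converges. Then $\limsup\sigma_n\le C\varepsilon/2$ for every small $\varepsilon>0$. \qed

\begin{proposition}\label{con}
Let $p<q$ be periodic minimizers with no other between them, and let $u_n$ be minimizers from $p$ to $q$ on $[-nL,nL]$. A subsequence of translates of $u_n$ converges to an $L$-increasing solution that tends to $p$ at $-\infty$ and to $q$ at $+\infty$.
\end{proposition}

{\it Proof}: Fix $\xi\in(p(0),q(0))$ and choose $k_n$ with $u_n(k_nL)\le\xi<u_n(k_nL+L)$. Apply Lemma \ref{slope} at the left end, and its image under $(x,u)\mapsto(-x,-u)$ at the right end. Continuous dependence gives $n-|k_n|\to\infty$. A limit of $u_n(\cdot+k_nL)$ is an $L$-increasing solution on $\R$. Its end states are minimizers between $p$ and $q$, with values at $0$ on opposite sides of $\xi$. \qed

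\section{Existence and nonexistence of dark solitons}

An {\em arch} is a solution on some $[a,b]$ that is positive inside and vanishes at both ends. Since $f$ is odd in $u$, an arch exists exactly when some nontrivial solution has two zeros.

We first show that a dark soliton produces an arch. Its background need not be hyperbolic, so we need a uniqueness statement for degenerate stable curves (compare \cite{F}). Consider the recurrence
\begin{equation}\label{rec}
d_+-d_-=N(\xi_k)+d_-^2R_1(\xi_k,d_-)+d_+^2R_2(\xi_k,d_+),
\end{equation}
where $d_-=\xi_k-\xi_{k-1}$ and $d_+=\xi_{k+1}-\xi_k$. The functions $N,R_1,R_2$ are analytic near the origin, and $N(0)=0$. The form of (\ref{rec}) is preserved by $k\mapsto-k$ and by $\xi\mapsto-\xi$. We write $\Delta$ for the centred second difference.

\begin{lemma}\label{disc}
There is $C>0$ such that the following holds for all small $\delta$.

(a) Solutions in $[-\delta,\delta]$ satisfy $\Delta e^{\pm C\xi_k}\ge\pm Ce^{\pm C\xi_k}N(\xi_k)$.

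(b) Let $J$ be $[-\delta,\delta]$, $[-\delta,0]$ or $[0,\delta]$, and suppose that $\xi N(\xi)>0$ on $J\setminus\{0\}$. Then a solution $(\xi_k)_{k\ge0}$ with values in $J$ is determined by $\xi_0$. The same holds for $(\xi_k)_{k\le0}$.
\end{lemma}

{\it Proof}: For (a), take $C\ge4\max|R_i|$ and $2C\delta\le1$, and use $e^t\ge1+t+t^2/4$ for $|t|\le1$.

In (b) we may assume $\xi_0\ge0$. If $\xi_k>\max(0,\xi_{k-1})$ for some $k\geq1$, then (a) shows inductively that the later increments of $e^{C\xi_k}$ are positive and nondecreasing. This contradicts boundedness. Likewise $\xi_k<\min(0,\xi_{k-1})$ is impossible. So the sequence is nonnegative and nonincreasing. Its limit is a zero of $N$, hence $0$. This settles the case $\xi_0=0$.

Otherwise $N(\xi)=c\xi^n(1+O(\xi))$ with $c>0$ and $n\ge1$. Below, $K$ denotes constants independent of $\delta$. Put $y_k=1-e^{-C\xi_k}$ and $z_k=y_k-y_{k+1}\ge0$. By (a), $z_{k-1}-z_k\le Ky_k^n$. Multiplying by $z_{k-1}+z_k$ and summing over $k>j$ gives $z_j^2\le 2Ky_j^{n+1}$. Since also $z_{j-1}\le z_j+Ky_j^n$, we obtain
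\begin{equation}\label{dd}
d_-^2+d_+^2\le K\xi_k^{n+1},\qquad k\ge1 .
\end{equation}

Suppose that two different solutions have the same initial value. After exchanging them if necessary, $\xi_k-\tilde\xi_k$ has a positive maximum at some $k\ge1$. There $d_+\le\tilde d_+$ and $d_-\ge\tilde d_-$. The expression $d_+-d_+^2R_2-d_--d_-^2R_1$ increases with $d_+$ and decreases with $d_-$. Hence (\ref{rec}) and (\ref{dd}) give
\[
N(\xi_k)-N(\tilde\xi_k)\le K(\tilde d_-^2+\tilde d_+^2)(\xi_k-\tilde\xi_k)\le K\xi_k^{n+1}(\xi_k-\tilde\xi_k).
\]
The left side is at least $\frac c2\xi_k^{n-1}(\xi_k-\tilde\xi_k)$, a contradiction for small $\delta$. \qed

\begin{lemma}\label{glue}
Let $\Phi$ be a positive periodic solution. Suppose that two solutions $U$ and $W$ each have a zero, that $U-\Phi\to0$ at $+\infty$, and that $W-\Phi\to0$ at $-\infty$. Then an arch exists.
\end{lemma}

{\it Proof}: Suppose first that both differences change sign infinitely often at the respective ends. Follow $U$ from its last zero to a point where it crosses $\Phi$ downwards. Follow $\Phi$ to a later point where a translate of $W$, before its first zero, crosses $\Phi$ upwards. Then follow that translate to its first zero. Both corners are convex, so this is a lower solution vanishing at both ends. Lemma \ref{bar}, with a large constant as $\beta$, gives an arch.

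Otherwise we may assume, after reflecting $x$, that $U-\Phi$ eventually has one sign. Then $|U-\Phi|$ is a positive solution of $h''=q(x)h$ near $+\infty$, with $q-f_u(x,\Phi)\to0$. So $\int(h'^2+qh^2)\ge0$ for test functions supported far to the right. By translation, $\int(h'^2+f_u(x,\Phi)h^2)\ge0$ for all test functions. Thus the linearization at $\Phi$ has no conjugate points.

By the implicit function theorem, for small $\xi,\eta$ there is a unique solution $u$ near $\Phi$ on $[0,L]$ with end values $\Phi(0)+\xi$ and $\Phi(0)+\eta$. It is analytic and nondecreasing in $\xi$ and $\eta$. The function $H(\xi,\eta)=\frac12A_{[0,L]}(u)$ satisfies
\[
H_\xi=-u'(0),\qquad H_\eta=u'(L),\qquad b(\xi):=-H_{\xi\eta}(\xi,\xi)>0 .
\]
For a solution that stays near $\Phi$, the values $\xi_k=u(kL)-\Phi(0)$ obey $H_\eta(\xi_{k-1},\xi_k)+H_\xi(\xi_k,\xi_{k+1})=0$. Taylor expansion about $(\xi_k,\xi_k)$ turns this into (\ref{rec}), with $N(\xi)=(H_\xi+H_\eta)(\xi,\xi)/b(\xi)$. As in \cite{Ur}, let $P_\xi$ be the periodic extension of the solution with $\eta=\xi$. It is a lower solution if $N(\xi)\le0$ and an upper solution if $N(\xi)\ge0$.

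By analyticity, $N$ vanishes identically or has a strict sign on each side of $0$. Say that $U<\Phi$ eventually; the other case is symmetric. If $N\ge0$ on $[-\delta,0]$, then along $U$ the sequence $e^{C\xi_k}$ is eventually convex and bounded, hence nonincreasing. This is impossible, since $\xi_k<0$ and $\xi_k\to0$. So $N<0$ on $[-\delta,0)$. If $N>0$ on $(0,\delta]$, put $J=[-\delta,\delta]$. If not, put $J=[-\delta,0]$. In the latter case $e^{-C\xi_k}$ is convex along the tail of $W$ and tends to $1$ as $k\to-\infty$, so $\xi_k\le0$ there. In both cases we may translate $U$ and $W$ so that they are close to $\Phi$, with $\xi_k\in J$, for $k\ge0$ and $k\le0$ respectively.

Lemma \ref{bar} gives a solution $w_m$ on $[0,mL]$, between $P_{\min J}$ and $P_{\max J}$, with end values $U(0)$ and $W(0)$. By compactness and Lemma \ref{disc}(b), $w_m\to U$ in $C^1_{loc}[0,\infty)$ and $w_m(\cdot+mL)\to W$ in $C^1_{loc}(-\infty,0]$. The zeros of $U$ and $W$ are simple. So for large $m$ the continuation of $w_m$ has a zero on each side of $[0,mL]$. \qed

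The next lemma gives the converse in the range where global minimization does not apply.

\begin{lemma}\label{sol}
If $\omega\le\omega_M$ and an arch exists, then there is an $L$-increasing dark soliton with exactly one zero. If $\omega<\omega_M$, there are infinitely many such solitons on one background, distinct up to translation.
\end{lemma}

{\it Proof}: Let $\theta$ be an arch on $[a,b]$, extended by zero. It is a lower solution, and $\theta<M$. Let $\Phi$ be the least periodic solution above $\max_{k\in\mathbb Z}\theta(\cdot-kL)$. It is positive.

Since $\omega\le\omega_M$, zero is a periodic minimizer. On $I_n=[l,r]=[b-nL,a+nL]$ let $u_n$ be a minimizer from $0$ to $M$. Let $\tilde u_n$ be a minimizer with values in $[0,M]$ and end values $\tilde u_n(l)=M$, $\tilde u_n(r)=0$. By Lemma \ref{slope} and its mirror image, $u_n'(l)\le|\theta'(b)|$ and $|\tilde u_n'(r)|\le\theta'(a)$ for large $n$. Define
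\[
\alpha_0=\begin{cases}-M,&x\le l,\\ -\tilde u_n,&x\in I_n,\\ \max\limits_{k\ge n}\theta(x-kL),&x\ge r,\end{cases}
\qquad
\beta_0=\begin{cases}-\max\limits_{k\ge n}\theta(x+kL),&x\le l,\\ u_n,&x\in I_n,\\ M,&x\ge r.\end{cases}
\]
The corners of $\alpha_0$ are convex and those of $\beta_0$ are concave. Both functions are $L$-increasing, by Lemma \ref{bar}. Hence $\alpha=\max(\alpha_0,-\Phi)$ and $\beta=\min(\beta_0,\Phi)$ are ordered, $L$-increasing lower and upper solutions.

Let $v_m$ be a minimizer from $\alpha$ to $\beta$ on $[-mL,mL]$, and let $\phi$ be a limit of $v_m$ as $m\to\infty$. It is $L$-increasing. Its end state at $+\infty$ lies below $\Phi$ and above every translate of $\theta$, so it equals $\Phi$. Likewise its end state at $-\infty$ is $-\Phi$.

The zeros of $v_m$ are simple, so they lie in $I_n$. If there are two, reverse the sign of $v_m$ between consecutive ones. This preserves the action. Then, on $I_n$, cut the new function from above by $u_n$ and from below by $-\tilde u_n$. By (\ref{lat}) and the minimality of $u_n$ and $\tilde u_n$, this does not increase the action. The result is admissible, so it is a minimizer and a solution. It agrees with $v_m$ outside $I_n$ but not everywhere, which is impossible. Thus $v_m$, and therefore $\phi$, has exactly one zero.

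Let $\omega<\omega_M$. The actions of $u_n$ and $\tilde u_n$ are bounded above at frequency $\omega$ and bounded below at frequency $\omega_M$. Subtraction shows that $\int_{I_n}(u_n^2+\tilde u_n^2)$ is bounded. So the soliton $\phi_n$ built from $I_n$ has $\int_{I_n}\phi_n^2\le C$, while $|I_n|\to\infty$. This cannot hold for translates of finitely many dark solitons. \qed

\begin{theorem}\label{t1}
Let $g\in\R$ and let $V$ be continuous and periodic. The following are equivalent:

(i) equation (\ref{eq}) has a dark soliton;

(ii) equation (\ref{eq}) has a nontrivial solution with two zeros;

(iii) $\omega>\omega_d$.

The soliton can be taken $L$-increasing with exactly one zero. For $\omega_d<\omega<\omega_M$ there are infinitely many of these up to translation. If $g\ge0$, then $\omega_d=\omega_0$. If $g<0$, then
\begin{equation}\label{bounds}
\max\Big\{\omega_0-\frac{g^2}4,\ -V_{\max}-\frac{3g^2}{16}\Big\}\le\omega_d\le\omega_M\le-\av V-\frac{3g^2}{16}.
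\end{equation}
\end{theorem}

{\it Proof}: If $\omega>\omega_d$, some test function in (\ref{wd}) is a lower solution, and Lemma \ref{bar} gives an arch above it. Conversely, the two simple zeros of an arch persist at some $\omega'<\omega$. Using the new arch in (\ref{wd}) gives $\omega_d\le\omega'$. So (ii) and (iii) are equivalent.

Lemma \ref{glue}, with $U=\phi$ and $W=-\phi$, shows that (i) implies (ii). Lemma \ref{sol} gives the converse for $\omega\le\omega_M$, and the multiplicity.

For $\omega>\omega_M$, let $\Phi$ be the least positive minimizer. No minimizer lies between $-\Phi$ and $\Phi$, so Proposition \ref{con} gives a dark soliton. It has one zero, because reversing the sign of $u_n$ between two zeros would give a minimizer with a corner. So (i) always holds in this range. This completes the equivalence and shows that $\omega_d\le\omega_M$.

An arch $\theta$ satisfies
\[
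\omega_0\int\theta^2\le\int(\theta'^2-V\theta^2)=\int(\omega-g\theta^2-\theta^4)\theta^2 .
\]
Hence $\omega_d\ge\omega_0=\omega_M$ for $g\ge0$, and $\omega_d\ge\omega_0-g^2/4$ for $g<0$. Now let $g<0$. For constant $V$, the first integral evaluated at the top of an arch gives $\omega+V>\frac g2\theta^2+\frac13\theta^4\ge-3g^2/16$. Since (\ref{wd}) is nonincreasing in $V$, the second lower bound follows. The constant test function with $u^2=3|g|/4$ gives the last inequality. \qed

\section{Existence of dark solitons below the Maxwell frequency}

In this section $g<0$ and $\omega=\omega_M$. The scaling $\phi(x)=\sqrt\gamma\,\tilde\phi(\gamma x)$, with $\gamma=3|g|/4$, divides $\omega$ and $V$ by $\gamma^2$. So in the proofs we take
\[
f(x,u)=\mu(x)u-\tfrac43u^3+u^5,\qquad \mu=-\omega_M-V .
\]
Let $\Phi$ be the least positive periodic minimizer, and put $\rho=\Phi^2$. Comparing $A_{[0,L]}(\Phi)=0$ with the integral of (\ref{eq}) against $\Phi$ gives
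\begin{equation}\label{mom}
\av{\rho^3}=\av{\rho^2}.
\end{equation}

Since $\omega_M<\omega_0$, the equation $y''=\mu y$ has a positive solution with $y(x+L)=e^{\kappa L}y(x)$ and $\kappa>0$. For $s\in\mathbb C$ put $\phi(x,s)=e^{s/2}y(x)w(x)$, where
\[
w(x)=1+\int_{-\infty}^x y(t)^{-2}\int_{-\infty}^t\Big(-\tfrac43e^sy^4w^3+e^{2s}y^6w^5\Big)\,dt'\,dt .
\]
This is solved by contraction on half-lines where $|e^s|y^2$ is small, and $w=1+O(|e^s|y^2)$. We continue $\phi(\cdot,s)$ to the right, as a complex solution of the polynomial equation (\ref{eq}), for as long as it exists. It is holomorphic in $s$, real for real $s$, purely imaginary for $\im s=\pi$, and
\begin{equation}\label{shift}
\phi(x+L,s)=\phi(x,s+2\kappa L).
\end{equation}
By the unstable manifold theorem, real values of $s$ give all positive solutions that tend to $0$ at $-\infty$.

\begin{lemma}\label{fol}
Suppose that no solution with a zero tends to $\Phi$ at $+\infty$. Then for every real $s$ the solution $\phi(\cdot,s)$ exists on $\R$, tends to $\Phi$ at $+\infty$, and satisfies $0<\phi<\Phi$ and $\partial_s\phi>0$.
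\end{lemma}

{\it Proof}: Let $\mathcal G$ consist of the $H^1_{loc}$ functions $0\le u\le\Phi$ equal to $0$ near $-\infty$ and to $\Phi$ near $+\infty$. As $e=0$, the number $A(u)=A_{[-nL,nL]}(u)$ is independent of large $n$. Let $c>-\infty$ be its infimum. For $0<\xi<\Phi(0)$, let $c(\xi)$ be its infimum under the condition $u(0)=\xi$.

Suppose that $c(\xi)>c$. Take $u_0\in\mathcal G$ with $A(u_0)<c(\xi)$, translated so that $u_0=\Phi$ for $x\ge0$, and take $m\geq1$ with $u_0=0$ for $x\le-mL$. Minimize from $0$ to $\Phi$ on $[-mL,nL]$ under the extra constraints $u(kL)\ge\xi$, $0\le k\le n$. The minimum is less than $c(\xi)$, so no extra constraint is active and every minimizer is a solution. The functions $v_1,v_2$ in the proof of Lemma \ref{bar} respect the constraints, so minimizers are $L$-increasing. As $n\to\infty$ we get a solution that vanishes at $-mL$. By bounded excess it tends to a positive minimizer, which must be $\Phi$. This contradicts the hypothesis, so $c(\xi)=c$ for all $\xi$.

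Call a {\em front} any locally uniform limit of a sequence in $\mathcal G$ with $A\to c$. Such sequences have bounded excess, so they are bounded in $H^1_{loc}$. Thus there is a front $\phi_\xi$ with $\phi_\xi(0)=\xi$. On each bounded interval a front minimizes the action between $0$ and $\Phi$, since otherwise a local change of the sequence would bring $A$ below $c$. Hence fronts are solutions. By (\ref{lat}) the minimum of two fronts is a front, so fronts that meet coincide.

Translates of fronts are fronts. Therefore $\phi_\xi$ is monotone under translation, and its end states are minimizers, that is, $0$ or $\Phi$. They are different, because $0<\xi<\Phi(0)$. Proposition \ref{con} provides a front from $0$ to $\Phi$, which any front from $\Phi$ to $0$ would meet. So $\phi_\xi$ goes from $0$ to $\Phi$, and $\phi_\xi=\phi(\cdot,s(\xi))$ with $s(\cdot)$ increasing.

By (\ref{shift}), $s(\xi)\to-\infty$ as $\xi\to0$. Near $-\infty$ the map $s\mapsto\phi(0,s)$ is a bijection onto a right neighbourhood of $0$. So the range of $s(\cdot)$ contains a half-line, and by (\ref{shift}) it is $\R$. Finally, $\partial_s\phi$ is a nonnegative nontrivial solution of a linear equation, hence positive. \qed

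\begin{lemma}\label{mass}
Under the hypothesis of Lemma \ref{fol}, if $\rho>2/3$ everywhere, then $\av\rho\ge\sqrt3\,\kappa$.
\end{lemma}

{\it Proof}: {\em Step 1: complex connections.} We have
\begin{equation}\label{super}
-\Phi''+f_u(x,\Phi)\Phi=4\Phi^3(\rho-\tfrac23)>0 .
\end{equation}
So the linearized operator is positive, and $\Phi$ is a hyperbolic fixed point of the Poincar\'e map. Let $D_0$ be the set of $s\in\mathbb C$ for which $\phi(\cdot,s)$ exists on $\R$ and tends to $\Phi$ at $+\infty$. Let $D$ be the open set of points near which this holds at a uniform exponential rate.

The local stable manifold in $\mathbb C^2$ is the zero set of a holomorphic function. Evaluating it on the Cauchy data of $\phi(\cdot,s)$ at $kL$ gives a holomorphic function $F_k$ on an open subset of $\mathbb C$. Each point of $D_0$ is a zero of some $F_k$, and nonisolated zeros belong to $D$. Hence $D_0\setminus D$ is countable. Also $\R\subset D$. Indeed, for real $s'>s-1$ the solution $\phi(\cdot,s')$ lies between $\phi(\cdot,s-1)$ and $\Phi$, so one $F_k$ vanishes at all these $s'$.

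Write $\phi=u+iv$, let $S=\{0<\im s<\pi\}$, and put
\[
\Omega=\{s\in D\cap S:\ u\geq0\mbox{ and }v\geq0\mbox{ on }\R\}.
\]
Since $\re f$ is divisible by $u$ and $\im f$ by $v$, we have $u''=q_1u$ and $v''=q_2v$ with real continuous coefficients. Neither function is trivial for $s\in S$, so both are positive for $s\in\Omega$.

Locally uniformly in $D$, we have $q_i-\mu\to0$ at $-\infty$ and $q_2-f_u(x,\Phi)\to0$ at $+\infty$. So for large $X$ the periodic ground state of $-\partial_x^2-V$ is a strict upper solution of both linear equations on $x\le-X$. By (\ref{super}), $\Phi$ is one for the second equation on $x\ge X$, where $u$ is close to $\Phi$. By the maximum principle, positivity of $u$ and $v$ on $[-X,X]$ implies positivity on $\R$. Hence $\Omega$ is open. Near a real point, $v=(\partial_s\phi+o(1))\im s$ on $[-X,X]$. So $\Omega$ contains an upper half-disc at every real point.

{\em Step 2: the mass of a blow-up.} The function
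\[
\mathcal M(s)=\int_\R\big(\phi(x,s)^2-\rho(x)1_{x>0}\big)dx
\]
is holomorphic on $D$ and real on $\R$. On $\Omega$ we have $\im\mathcal M=2\int uv>0$. By (\ref{shift}),
\begin{equation}\label{quasi}
\mathcal M(s+2\kappa L)=\mathcal M(s)+L\av\rho .
\end{equation}
We claim that if $s_n\in\Omega$ and $\limsup\im\mathcal M(s_n)<\pi\sqrt3/2$, then the functions $\phi_n=\phi(\cdot,s_n)$ are uniformly bounded.

If not, choose $x_n$ with $\lambda_n=|\phi_n(x_n)|\ge\frac12\sup|\phi_n|\to\infty$ along a subsequence. The functions $\lambda_n^{-1}\phi_n(x_n+\lambda_n^{-2}t)$ subconverge to a bounded solution of $z''=z^5$ with $|z(0)|=1$ and values in the closed first quadrant. The scaling preserves $\int\im\phi^2$, so Fatou's lemma gives
\[
\int_\R\im z^2\,dt<\pi\sqrt3/2 .
\]
Consequently a limit of $z(\cdot+t_j)$, $t_j\to\infty$, has a real square. Its real and imaginary parts solve linear equations, so one of them vanishes identically. The other is nonnegative, bounded and convex, hence constant, and so it vanishes too. Thus the first integral $z'^2-z^6/3$ is zero. Then $z$ has no zeros and $(z^{-2})'=\pm2/\sqrt3$. So $z^2=\pm\frac{\sqrt3}2(t-t_0)^{-1}$ with $t_0\notin\R$, and $\int\im z^2=\pi\sqrt3/2$. This contradiction proves the claim.

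{\em Step 3: harmonic comparison.} For $s\in\Omega$ the number $-i(\phi^2-\rho)$ has positive real part. With the principal square root, the function
\[
T(s)=\int_0^\infty\re\sqrt{-i(\phi^2-\rho)}\,dx\ \ge\ \frac1{\sqrt2}\int_0^\infty|\phi^2-\rho|^{1/2}dx
\]
is finite and harmonic on $\Omega$. For $\varepsilon>0$, the harmonic function
\[
h=\im\mathcal M-\tfrac{\sqrt3}2\im s+\varepsilon T
\]
is bounded below on $\Omega$.

Suppose that $s_n\in\Omega$ tend to a finite point $s_*\in\partial\Omega$, with $\lim h(s_n)<0$. Then $\im s_*>0$, the sequence $T(s_n)$ is bounded, and Step 2 applies. So $\phi(\cdot,s_*)$ is a bounded solution on $\R$ with values in the closed quadrant. By Fatou's lemma, $\int_0^\infty|\phi^2-\rho|^{1/2}<\infty$ at $s_*$. The integrand is uniformly continuous and $|\phi+\Phi|\ge\Phi$, so $s_*\in D_0$. This excludes $\im s_*=\pi$, where $\phi$ is imaginary. If $s_*$ were in $D$, it would belong to the open set $\Omega$. So $s_*\in D_0\setminus D$.

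Thus $\liminf h\ge0$ at all but countably many boundary points. For a harmonic function bounded below on a subdomain of a strip, this implies $h\ge0$ (the extended maximum principle \cite[Theorem 3.6.9]{R}). Letting $\varepsilon\to0$ gives $\im\mathcal M\ge\frac{\sqrt3}2\im s$ on $\Omega$. Hence $\mathcal M'\ge\sqrt3/2$ on $\R$, and (\ref{quasi}) completes the proof. \qed

An estimate on the real line gives the opposite inequality.

\begin{lemma}\label{rev}
If $V$ is not constant and $2/3\le\rho\le5/4$, then $\av\rho<\sqrt3\,\kappa$.
\end{lemma}

{\it Proof}: The periodic function $\zeta=\sqrt3\,\rho\,(y'/y-\Phi'/\Phi)$ satisfies
\begin{equation}\label{ric}
\sqrt3\,\zeta'=4\rho^2-3\rho^3-\zeta^2/\rho
\end{equation}
and $\av{\zeta/\rho}=\sqrt3\,\kappa$. At any zero of $\zeta$ we would have $\zeta'>0$. By periodicity there is none, so $\zeta>0$. At its extrema $\zeta^2=\rho^3(4-3\rho)\in[\frac14,1]$. Hence $\frac12\le\zeta\le1$, and so $\zeta-\frac23\zeta^2\ge\frac13$. Averaging (\ref{ric}) and using (\ref{mom}) gives $\av{\zeta^2/\rho}=\av{\rho^2}$. Therefore
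\[
\sqrt3\,\kappa-\av\rho=\Big\langle\frac{\zeta-\frac23\zeta^2}{\rho}-\rho+\frac23\rho^2\Big\rangle\ge\Big\langle\frac{(\rho-1)^2(2\rho+1)}{3\rho}\Big\rangle .
\]
The right side vanishes only if $\rho\equiv1$, and then $V$ is constant. \qed

\begin{theorem}\label{t2}
Let $g<0$ and $0<V_{\max}-V_{\min}\le g^2/16$. Then $\omega_d<\omega_M$. The bound $g^2/16$ can be replaced by any $K>0$ if $L$ is smaller than some $L_0(g,K)>0$.
\end{theorem}

{\it Proof}: Suppose that $\omega_d=\omega_M$. By Theorem \ref{t1} there is no arch at this frequency. By Lemma \ref{glue}, the hypothesis of Lemma \ref{fol} holds, after reflecting $x$ if necessary. Lemmas \ref{mass} and \ref{rev} then contradict each other, provided that
\begin{equation}\label{range}
2/3<\rho\le5/4 .
\end{equation}
It remains to prove (\ref{range}). By (\ref{bounds}), $\max\mu\ge\av\mu\ge\frac13$. Also $\min\mu<\frac13$, because $\mu$ is not constant and
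\[
0=e=\big\langle\Phi'^2+(\mu-\tfrac13)\rho+\tfrac13\rho(1-\rho)^2\big\rangle .
\]
By (\ref{mom}), $\rho$ takes the value $1$.

After scaling, the first hypothesis reads $\max\mu-\min\mu\le\frac19$. So $\max\mu=\frac49-t^2$ with $0<t\le\frac13$. Put $\tau=(t^2+\frac19)^{1/2}\le\sqrt2/3$. For $u>0$,
\begin{equation}\label{ff}
(u^2-\tfrac23)^2-\tau^2\le f(x,u)/u\le(u^2-\tfrac23)^2-t^2 .
\end{equation}
At a maximum of $\Phi$ this gives $\rho\le\frac23+\tau<\frac54$.

Next we show that $\rho\ge\frac23-\tau$. Otherwise choose $x_0$ and $\lambda>\Phi(x_0)$ with $\lambda^2<\frac23-\tau$. As $s$ runs over $\R$, the maximum of $\phi(\cdot,s)$ on $[x_0,x_0+L]$ rises continuously from $0$ to $\max\Phi\ge1$. When it equals $\lambda$, it is attained in the interior, since $\phi<\Phi$. But there $\phi''=f(x,\lambda)>0$ by (\ref{ff}), which is absurd.

By (\ref{ff}), the constant $(\frac23+t)^{1/2}$ is a lower solution. So there is a periodic solution $\Psi\ge\Phi$ with $\Psi^2\ge\frac23+t$. Put $d=\Psi-\Phi$. The second variation at the minimizer $\Phi$ is nonnegative, and $d''=f(x,\Psi)-f(x,\Phi)$. Hence
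\[
0\le\av{d'^2+f_u(x,\Phi)d^2}
=-\Big\langle d^3\Big[(2\Phi+\Psi)\big(\Psi^2+2\Phi^2-\tfrac43\big)+\Phi^2\Psi\Big]\Big\rangle .
\]
Here $\Psi^2+2\Phi^2-\frac43\ge\frac23+t-2\tau\ge0$, the last inequality being equivalent to $t\le\frac49$. So $d\equiv0$, and (\ref{range}) follows.

Under the second hypothesis, $|\mu|$ and hence $\Phi$ are bounded in terms of $g$ and $K$. The periodic function $\ell=\Phi'/\Phi$ has a zero and satisfies $\ell'\le f(x,\Phi)/\Phi\le C$. Thus $|\ell|\le CL$ and $|\log\rho|\le2CL^2$, which gives (\ref{range}) for small $L$. \qed

\section{A concluding example}

Take the optical lattice $V(x)=a\cos2x$ with $a>0$. The results of \cite{TK,S} require $\omega>a$.

For $g\ge0$, Theorem \ref{t1} gives a dark soliton exactly when $\omega>\omega_0$. Here $\omega_0$ is the lowest Mathieu characteristic value with parameter $q=a/2$. It is negative, and $\omega_0\sim-a$ as $a\to\infty$. For a deep lattice the added interval of frequencies therefore has length about $2a$.

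Now let $g=-4$. Without the lattice, dark solitons exist exactly for $\omega>-3$. With it, $\omega_M<-3$, because the constant test function does not solve (\ref{eq}). So there is a dark soliton for every $a>0$ and every $\omega\ge-3$. If $a\le1/2$, Theorems \ref{t1} and \ref{t2} give
\[
-3-a\le\omega_d<\omega_M<-3 .
\]
Each frequency in $(\omega_d,\omega_M)$ carries infinitely many dark solitons with one zero and arbitrarily wide notches, and there is none for $\omega\le\omega_d$.

Theorem \ref{t1} holds for every continuous periodic potential. Whether $\omega_d<\omega_M$ for $g<0$ and every nonconstant one, of any depth and period, remains open.

\end{document}
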